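\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Unique factorization of matroids beyond the free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crapo and Schmitt proved that a matroid factors uniquely as a free product of irreducible matroids. We extend their theorem in three ways. First, we prove a refinement theorem and a unique factorization theorem for products along arbitrary bipartite relations. Free products, direct sums and the principal sums of Bonin and Kung are special cases. Second, we allow any number of factors to be joined through an arbitrary directed graph, or through any member of a fixed class of matroids that contains the gammoids and is closed under minors and unions. The irreducible factors, with their multiplicities, are again unique up to isomorphism. Finally, we allow the factors to overlap and to be used repeatedly, and show that every matroid is assembled from exactly one irreducible system of its minors.
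\end{abstract}

\maketitle

\section{Introduction}

The free product $M\frp N$ of matroids $M(S)$ and $N(T)$ is the freest matroid on $S+T$ whose restriction to $S$ is $M$ and whose contraction by $S$ is $N$. Crapo and Schmitt defined it in \cite{fpm}, in order to prove a conjecture of Welsh, and showed in \cite{uft} that the sequence of irreducible factors of a matroid is unique up to isomorphism. Other matroids with the same restriction and contraction have also been studied. Lemos \cite{le} proved Welsh's conjecture using the $2$-sum of the free extension of $M$ with the free coextension of $N$. Bonin and Kung \cite{bk} introduced principal sums, which range from the direct sum to the free product, and Narayanan \cite{na} has recently analyzed these by means of a linking operation. The unique factorization theorem has been carried over to the free product of $q$-matroids \cite{abf} but not, as far as we know, to any of these other products. We show here that uniqueness holds far more widely.

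After some preliminaries, we define in Section \ref{sec:rel} a product $M\frp_R N$ for each relation $R\subseteq S\times T$. The full relation gives the free product, the empty relation gives the direct sum, and rectangles give the principal sums. We characterize the sets at which a matroid so factors, and prove that any two such factorizations have a common refinement. It follows that the irreducible factors of a matroid are unique up to isomorphism and order, whether one allows all relations, only rectangles, or any other family with two mild closure properties (Theorem \ref{thm:A}). For the family of full relations the order is unique as well, and this case is the theorem of Crapo and Schmitt.

A product along a relation is induced from $M\oplus N$ through a bipartite graph. It is natural to allow any directed graph, which brings in the sum of Lemos, and then to replace the directed graph by a matroid. So let $\cG$ be any class that contains the gammoids and is closed under minors and unions, for instance the class of matroids representable over a given infinite field. We call $L$ a $\cG$-product of $M_1,\dots,M_k$ if these are the successive minors of $L$ along a chain of subsets, and $L$ is induced from their direct sum through a member of $\cG$. Section \ref{sec:link} develops the necessary properties of this kind of induction. In Section \ref{sec:uft} we prove our main theorem: for every such class $\cG$, every matroid is a $\cG$-product of $\cG$-irreducible matroids that are unique up to isomorphism and order (Theorem \ref{thm:B}). The members of $\cG$ are the matroids that factor into single elements, as the freedom matroids do under free product.

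In Section \ref{sec:over} we drop the requirement that the factors partition the ground set, so that $2$-sums and arbitrary unions are also allowed. Multiplicities then have no meaning, but the set of factors is still unique (Theorem \ref{thm:C}). In particular, among the minor-closed classes that generate a given finitely generated class, there is a smallest.

The three theorems concern different notions of irreducibility, and each needs its own proof. The order of the factors cannot be recovered once direct sums are among the products. We do not treat the free splice of Bonin and Schmitt \cite{bs}, which generalizes the free product in another direction.

\section{Preliminaries}

All ground sets are finite. We use the notation of \cite{uft}: $S+T$ is a disjoint union, $M(S)$ is a matroid on $S$, with rank and nullity functions $\rho_M$ and $\nu_M$, and $M(A,B)$ is the minor $(M|B)/A$. The free and zero matroids on $S$ are $I(S)$ and $Z(S)$. We identify a matroid on a given set with its collection of bases. Thus $B\in M$ means that $B$ is a basis, and $M\subseteq N$ is the rank-preserving weak order.

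We need four standard facts; see \cite{ox} for background. The first two are the formulas
\begin{align}
\rho_M(Y)&=\min\{\rho_M(F)+|Y\sm F| : F\text{ a cyclic flat of }M\},\label{eq:cyc}\\
\rho_{M\vee N}(Y)&=\min\{\rho_M(V)+\rho_N(V)+|Y\sm V| : V\subseteq Y\}.\label{eq:union}
\end{align}
In a union $M\vee N$ the ground sets are first made equal by adding loops, so direct sums are unions. The third is the theorem of Rado and Perfect: given $M(E)$ and $R\subseteq E\times E'$, the subsets of $E'$ matched by $R$ to independent sets of $M$ are the independent sets of a matroid, in which $Y$ has rank $\min_{V\subseteq Y}(\rho_M(R^{-1}V)+|Y\sm V|)$. The fourth is Brualdi's theorem \cite{br}: for bases $A$ and $B$ there is a bijection $g\colon A\sm B\to B\sm A$ such that each $A-x+g(x)$ is a basis.

A basis $B$ of $M(E)$ is \emph{tight} on $U\subseteq E$ if $|B\cap U|=\rho_M(U)$. These bases form the matroid $M^U=M|U\oplus M/U$. A \emph{face} of $M$ is a matroid obtained by repeating this operation; these correspond to the nonempty faces of the base polytope. Equivalently, a face consists of the bases tight on all members of a chain $\emptyset=S_0\subset\dots\subset S_k=E$, and is equal to
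\[
M(S_0,S_1)\oplus\dots\oplus M(S_{k-1},S_k).
\]
The faces of $M\oplus N$ are the direct sums of a face of $M$ and a face of $N$. If some basis $B$ satisfies $P\subseteq B\subseteq Q$, then all such bases form a face.

The sublattices $\cL$ of $2^E$ containing $\emptyset$ and $E$ are the lattices of down-sets of preorders on $E$, where $x\le y$ if every member of $\cL$ containing $y$ contains $x$. We call the equivalence classes of the preorder \emph{blocks}; they are the successive differences in any maximal chain of $\cL$. The \emph{dominance relation} $\Delta$ of $\cL$ consists of the pairs $(A,B)$ for which there is a bijection $f\colon A\to B$ with $x\le f(x)$ for all $x$. Write $\Delta(M)$ for the collection of all $B$ such that $(A,B)\in\Delta$ for some $A\in M$. By the theorem of Rado and Perfect, this is a matroid, and
\begin{equation}\label{eq:dom}
\rho_{\Delta(M)}(Y)=\min_{W\in\cL}\,\bigl(\rho_M(W)+|Y\sm W|\bigr).
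\end{equation}

Given a bijection $f\colon A\to B$ and $x\in A\sm B$, let $g(x)$ be the first term of $f(x),f^2(x),\dots$ outside $A$. Then $g$ is a bijection $A\sm B\to B\sm A$, the \emph{short form} of $f$. A transitive relation that contains all pairs $(x,f(x))$ contains all pairs $(x,g(x))$.

\section{Products along a relation}\label{sec:rel}

\begin{dfn}
The \emph{product of $M(S)$ and $N(T)$ along} $R\subseteq S\times T$ is the matroid $M\frp_RN$ on $S+T$ whose bases are the sets $f(A)$, where $A\in M\oplus N$ and $f$ is an injection such that $f(x)=x$ or $(x,f(x))\in R$, for each $x\in A$.
\end{dfn}

This is a matroid by the theorem of Rado and Perfect. Its bases that are tight on $S$ are those of $M\oplus N$, so its restriction to $S$ is $M$ and its contraction by $S$ is $N$.

\begin{exa}
If $R=A\times B$, then for $X\subseteq S$ and $Y\subseteq T$ the rank of $X+Y$ is
\[
\min\{\rho_M(X\cup A)+\rho_N(Y),\ \rho_M(X)+\rho_N(Y\sm B)+|Y\cap B|\}.
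\]
By \cite[Theorem 3.5]{bk}, the product is the principal sum $(M,N;A,B)$. It is the free product if $R=S\times T$, and the direct sum if $R=\emptyset$. If $|S|=|T|=3$ and $R$ is a hexagon, then $I(S)\frp_RZ(T)$ is the rank-three whirl, which is irreducible under free product.
\end{exa}

As in \cite{uft}, let $\cD(L)$ be the lattice of sets generated by $\emptyset$, $E$ and the cyclic flats of $L(E)$. Denote its preorder by $\le_L$ and its dominance relation by $\Delta_L$. This is the familiar preorder in which $x\le_Ly$ means that $y$ is freer than $x$ (compare \cite{bs}), and its blocks are the classes of clones.

\begin{lem}\label{lem:freer}
Let $L=L(S+T)$.
\begin{enumerate}[\rm(i)]
\item We have $x\le_Ly$ if and only if $B-x+y\in L$ whenever $B\in L$, $x\in B$ and $y\notin B$. Hence $\Delta_L(L)=L$, and any permutation preserving each block is an automorphism of $L$.
\item If $L=M(S)\frp_RN(T)$ and $(x,y)\in R$, then $x\le_Ly$.
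\item Let $A\in L^S$, and let $g\colon A\sm B\to B\sm A$ be a bijection with $x\le_Lg(x)$ for all $x$. Then $g$ maps no element of $T$ into $S$. If also $B\in L^S$, then $g$ maps no element of $S$ into $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $B-x+y$ is dependent, then the closure of its circuit is a cyclic flat containing $y$ but not $x$. Conversely, given such a cyclic flat $F$, extend a basis of $F-y$ to a basis $B$ containing $x$. Then $y\notin B$, and $B-x+y$ is dependent. It follows that transposing two clones is an automorphism. To see that $\Delta_L(L)=L$, pass to the short form of a bijection and perform its exchanges one at a time.

(ii) If $x\in f(A)$ and $y\notin f(A)$, then $f(x)=x$, and we may redefine $f(x)$ to be $y$. Now apply (i).

(iii) Each $A-x+g(x)$ is a basis, and so has at most $|A\cap S|$ elements in $S$. This gives the first assertion. The second follows since $|A\cap S|=|B\cap S|$.
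\end{proof}

Crapo and Schmitt showed that $L=L|S\frp L/S$ exactly when $S$ is comparable with every member of $\cD(L)$. For general relations, comparability is replaced by modularity.

\begin{pro}
A matroid $L(S+T)$ equals $L|S\frp_RL/S$ for some $R$ if and only if
\[
\rho_L(S)+\rho_L(W)=\rho_L(S\cap W)+\rho_L(S\cup W)\quad\text{for all }W\in\cD(L).
\]
\end{pro}

\begin{proof}
The condition says that the rank functions of $L^S$ and $L$ agree on $\cD(L)$. By \eqref{eq:dom}, and since $L^S\subseteq L=\Delta_L(L)$, this is equivalent to $\Delta_L(L^S)=L$. The latter holds for a product by Lemma \ref{lem:freer}(ii).

Conversely, suppose that $\Delta_L(L^S)=L$, and let $R$ consist of all $(x,y)\in S\times T$ with $x\le_Ly$. The product along $R$ is contained in $L$. Each basis of $L$ arises from a basis of $L^S$ by disjoint exchanges that go up in $\le_L$, none of them from $T$ to $S$. The exchanges within $S$ or within $T$ lead to another basis of $L^S$, and the rest belong to $R$.
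\end{proof}

Given preorders on $S$ and on $T$, the \emph{saturation} of $R\subseteq S\times T$ is the set of $(x,y)\in S\times T$ such that $x\le x'$ and $y'\le y$ for some $(x',y')\in R$. A family $\cK$ of relations is \emph{admissible} if it is closed under isomorphism, under restriction to subsets of $S$ and $T$, and under saturation. The families of all relations, of rectangles, of full relations and of empty relations are admissible, as is any union of admissible families. A \emph{$\cK$-product} is a product along a member of $\cK$.

\begin{thm}\label{thm:refine}
Let $\cK$ be admissible, and suppose that $M\frp_RN\cong M'\frp_{R'}N'$, with $R,R'\in\cK$. Then there are matroids $L_{11},L_{12},L_{21},L_{22}$, possibly empty, such that $M$, $N$, $M'$ and $N'$ are isomorphic to $\cK$-products of the respective pairs
\[
(L_{11},L_{12}),\qquad(L_{21},L_{22}),\qquad(L_{11},L_{21}),\qquad(L_{12},L_{22}).
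\]
If $R$ and $R'$ are full relations, then $L_{12}$ or $L_{21}$ may be taken to be empty.
\end{thm}

\begin{proof}
We may suppose that both products equal $L$, on the set $S+T=S'+T'$. After applying an automorphism of $L$ to the second factorization, we may also suppose that $S\cap C$ and $S'\cap C$ are comparable, for each block $C$ of $\cD(L)$. Replace $R$ and $R'$ by their saturations with respect to the restrictions of $\le_L$. The new relations are still contained in $\le_L$, so by Lemma \ref{lem:freer} the products are unchanged.

Give the elements distinct weights $w(x)$, increasing along the strict part of $\le_L$, in such a way that $S\cap C$ and $S'\cap C$ are initial segments of each block $C$. Then
\begin{equation}\label{eq:wt}
w(x)<w(y)\quad\text{for all }(x,y)\in R\cup R'.
\end{equation}
Let $F=L^S\cap L^{S'}$. If a basis $B$ is not in $F$, then one of the two factorizations gives a basis $A$ of smaller total weight with $(A,B)\in\Delta_L$. Hence $F$ is nonempty and $\Delta_L(F)=L$. Since $F$ is nonempty, it equals both $(L^S)^{S'}$ and $(L^{S'})^S$, that is,
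\[
F=M^{S\cap S'}\oplus N^{T\cap S'}=(M')^{S\cap S'}\oplus(N')^{S\cap T'}.
\]
Let $L_{11},L_{12},L_{21},L_{22}$ be its summands on $S\cap S'$, $S\cap T'$, $T\cap S'$, $T\cap T'$, respectively.

We show that $M=L_{11}\frp_{R''}L_{12}$, where $R''$ is the restriction of $R'$. The proof for $N$ is the same, and those for $M'$ and $N'$ follow by symmetry. Exchanges along $R''$ take a basis of $F$ to a basis of $L^S=M\oplus N$, so the product is contained in $M$.

For the reverse inclusion, call a pair $(x,y)$ \emph{permitted} if it belongs to $R'$, or if $x\le_Ly$ and $x,y$ both lie in $S'$ or both lie in $T'$. As $R'$ is saturated, the permitted pairs form a transitive relation. Let $B\in L^S$. There is a bijection along permitted pairs from some $A\in L^{S'}$ to $B$. Choose $A_0\in F$ with $(A_0,A)\in\Delta_L$. By Lemma \ref{lem:freer}(iii), applied to $S'$, there is also a bijection along permitted pairs from $A_0$ to $A$. Let $g\colon A_0\sm B\to B\sm A_0$ be the short form of the composite. Its pairs are permitted and, by Lemma \ref{lem:freer}(iii) applied to $S$, none of them crosses between $S$ and $T$. So $B\cap S$ arises from $A_0\cap S$ by disjoint permitted exchanges within $S$. Those not in $R''$ lead to another basis of $L_{11}\oplus L_{12}$. Hence $B\cap S\in L_{11}\frp_{R''}L_{12}$, as required.

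Finally, if $R$ and $R'$ are full, then elements $x\in S\cap T'$ and $y\in T\cap S'$ would give $(x,y)\in R$ and $(y,x)\in R'$, contrary to \eqref{eq:wt}.
\end{proof}

A nonempty matroid is \emph{$\cK$-irreducible} if it is not a $\cK$-product of two nonempty matroids. Every nonempty matroid is an iterated $\cK$-product of $\cK$-irreducibles, with some bracketing and some choice of relation at each step.

\begin{thm}\label{thm:A}
Let $\cK$ be admissible. If a matroid is isomorphic to an iterated $\cK$-product of $M_1,\dots,M_k$, and also to one of $N_1,\dots,N_l$, where all the factors are $\cK$-irreducible, then $k=l$ and there is a permutation $\tau$ with $M_i\cong N_{\tau(i)}$ for all $i$. If $\cK$ consists of the full relations, then $\tau$ may be taken to be the identity.
\end{thm}

\begin{proof}
We use induction on the number of elements. If the matroid is irreducible there is nothing to prove. Otherwise, apply Theorem \ref{thm:refine} to the outermost products in the two expressions, and let $s_{ij}$ be the sequence of factors in some factorization of $L_{ij}$ into irreducibles. By induction, the given sequences are, up to isomorphism, rearrangements of
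\[
s_{11}\,s_{12}\,s_{21}\,s_{22}\qquad\text{and}\qquad s_{11}\,s_{21}\,s_{12}\,s_{22}.
\]
For full relations no rearrangement is needed, and $s_{12}$ or $s_{21}$ is empty.
\end{proof}

\section{Basic properties of linkings}\label{sec:link}

\begin{dfn}
A \emph{linking} from $E$ to $E'$ is a nonempty relation $\Gamma\subseteq2^E\times2^{E'}$ such that the sets $(E\sm A)+B$, for $(A,B)\in\Gamma$, are the bases of a matroid on $E+E'$. We denote this matroid by $\Gamma$ as well.
\end{dfn}

When $E$ and $E'$ meet, $E+E'$ consists of disjoint copies of them. The linkings containing $(\emptyset,\emptyset)$ are the bimatroids of Kung \cite{ku} and the linking systems of Schrijver \cite{sc}. The general notion, and the fact that linkings compose, are also known; see Purbhoo \cite{pu}, and also \cite{cor,na}.

We write $\Phi\Psi$ for the composite relation in which $\Psi$ is applied first, and $\Phi\oplus\Psi$ for the linking given by the direct sum of the two matroids. A matroid $M(E)$ is a linking from $\emptyset$ to $E$, and we write
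\[
\Gamma(M)=\{B:(A,B)\in\Gamma\text{ for some }A\in M\}.
\]
The \emph{degree} of $\Gamma$ is the common value $\rho(\Gamma)-|E|$ of the numbers $|B|-|A|$. For $U\subseteq E$ and $Y\subseteq E'$, put
\[
c_\Gamma(U,Y)=\rho_\Gamma(U+Y)-|U|=\max_{(A,B)\in\Gamma}\bigl(|B\cap Y|-|A\cap U|\bigr).
\]

\begin{lem}\label{lem:comp}
Let $\Psi$ and $\Phi$ be linkings from $E$ to $E'$ and from $E'$ to $E''$. If $\Phi\Psi$ is nonempty, then it is a linking, with matroid $(\Psi\vee\Phi)/E'$, and
\begin{equation}\label{eq:minplus}
c_{\Phi\Psi}(U,Y)=\min_{W\subseteq E'}\bigl(c_\Psi(U,W)+c_\Phi(W,Y)\bigr).
\end{equation}
In particular, if $\Gamma(M)$ is nonempty, then it is a matroid, and
\begin{equation}\label{eq:rank}
\rho_{\Gamma(M)}(Y)=\min_U\,\bigl(\rho_M(U)+c_\Gamma(U,Y)\bigr).
\end{equation}
\end{lem}

\begin{proof}
A pair in $\Phi\Psi$ comes from disjoint bases of $\Psi$ and $\Phi$ that together cover $E'$. If there is such a pair, then $E'$ is independent in $\Psi\vee\Phi$, and the bases of $\Psi\vee\Phi$ are the unions of disjoint bases. This gives the first assertion. In applying \eqref{eq:union} to $U+E'+Y$ we may assume that $V\supseteq U+Y$, since each element of $U+Y$ is a loop of one of the two matroids. The rank of $U+E'+Y$ is therefore the minimum of $\rho_\Psi(U+W)+\rho_\Phi(W+Y)+|E'\sm W|$. Subtracting $|E'|+|U|$ gives \eqref{eq:minplus}.
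\end{proof}

\begin{exa}\label{exa:link}
Let $E$ and $E'$ be disjoint sets of vertices in a directed graph, with no arc entering $E$. The pairs $(A,B)$ such that $A$ is joined onto $B$ by disjoint paths form a linking. Its matroid is a gammoid, as one sees by reversing the arcs. In particular, bijections and dominance relations are gammoid linkings.

For $P\subseteq Q\subseteq E$, the pairs $(B,B\sm P)$ with $P\subseteq B\subseteq Q$ form a linking $\pi$ from $E$ to $Q\sm P$. We denote the converse relation by $\iota$, and call $\Pi=\iota\pi$ the \emph{projection onto} $[P,Q]$. All three are direct sums of loops, isthmuses and copies of $U_{1,2}$, and so are gammoids. When nonempty, $\Pi(M)$ is a face of $M$ and $\pi(M)$ is the minor $M(P,Q)$. Every minor arises in this way.
\end{exa}

\begin{lem}\label{lem:face}
Every face of $\Gamma(M)$ has the form $\Gamma'(M')$, where $\Gamma'$ is a face of $\Gamma$ and $M'$ is a face of $M$.
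\end{lem}

\begin{proof}
It suffices to treat the face $\Gamma(M)^Y$. Let $U$ attain the minimum in \eqref{eq:rank}. For $A\in M$ and $(A,B)\in\Gamma$ we have
\[
|B\cap Y|=|A\cap U|+\bigl(|B\cap Y|-|A\cap U|\bigr)\le\rho_M(U)+c_\Gamma(U,Y),
\]
with equality exactly when $A\in M^U$ and $(A,B)\in\Gamma^{U+Y}$. So $\Gamma(M)^Y=\Gamma^{U+Y}(M^U)$.
\end{proof}

A linking $\Gamma$ from $E$ to $E'$ is \emph{nonsingular} if it contains $(\emptyset,\emptyset)$ and $(E,E')$, that is, if $E$ and $E'$ are both bases of $\Gamma$. Every subset of $E$ then lies in its domain. Call $(x,y)$ an \emph{arc} of such a linking if $(\{x\},\{y\})\in\Gamma$. By Brualdi's theorem there is a bijection $\sigma\colon E\to E'$ such that each $(x,\sigma x)$ is an arc; we call it a \emph{diagonal} of $\Gamma$. Note that $c_\Gamma(U,Y)\ge0$, with equality exactly when $U$ spans $Y$ in $\Gamma$, that is, when no arc goes from $E\sm U$ to $Y$.

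\begin{pro}\label{pro:rigid}
Let $\Theta$ be a nonsingular linking from $E$ to $E$, and let $X(E)$ be a matroid with $\Theta(X)\subseteq X$. Then every diagonal $\sigma$ of $\Theta$ is an automorphism of $X$, and $c_\Theta(F,\sigma F)=0$ for every cyclic flat $F$ of $X$.
\end{pro}

\begin{proof}
Write $c=c_\Theta$. We show by induction on $t$ that $\sigma$ permutes the cyclic flats of rank $t$, and that $c(F,\sigma F)=0$ for each of them. By \eqref{eq:cyc}, this suffices.

Let $F$ be a cyclic flat of rank $t$. By \eqref{eq:rank}, there is a set $U$ with
\[
\rho_X(U)+c(U,F)\le t.
\]
Adding an element to $U$ does not increase $c(U,F)$, and removing one increases it by at most one. We may therefore replace $U$ by its closure and then remove the isthmuses of $X|U$. So we assume that $U$ is a cyclic flat.

Suppose that $\rho_X(U)<t$. By induction, $\sigma U$ has the same rank as $U$ in $X$, and $U$ spans $\sigma U$ in $\Theta$. The second copy of $E$ is independent in $\Theta$, so
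\[
c(U,F)\ge|\sigma U\cup F|-|U|=|F\sm\sigma U|.
\]
Thus $\rho_X(\sigma U)+|F\sm\sigma U|\le t$. But there is some $e\in F\sm\sigma U$ and, since $F$ is cyclic,
\[
t=\rho_X(F-e)\le\rho_X(\sigma U)+|F\sm\sigma U|-1,
\]
a contradiction.

Hence $\rho_X(U)=t$ and $c(U,F)=0$, and so $\sigma^{-1}F\subseteq U$. Consequently $\sigma^{-1}$ maps the finite family of all subsets of rank-$t$ cyclic flats into itself, and hence onto itself. It therefore permutes the maximal members of this family, which are the rank-$t$ cyclic flats. In particular $\sigma^{-1}F=U$, and the induction is complete.
\end{proof}

\begin{cor}\label{cor:sb}
If $X(E)$ and $N(J)$ are matroids, and $\alpha$ and $\beta$ are nonsingular linkings with $\alpha(X)\subseteq N$ and $\beta(N)\subseteq X$, then $X\cong N$.
\end{cor}

\begin{proof}
Regard $\alpha\oplus\beta$ as a linking from $E+J$ to itself. Any diagonal is an automorphism of $X\oplus N$ that interchanges $E$ and $J$.
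\end{proof}

We next describe idempotent linkings. The result plays the part that Fitting's lemma plays in the Krull--Schmidt theorem. Powers of bimatroids were studied by Murota \cite{mu}, and formula \eqref{eq:crit} below is the usual reduction of an idempotent min-plus matrix to its critical indices.

\begin{pro}\label{pro:split}
Let $\Omega$ be a linking from $E$ to $E$ with $\Omega^2=\Omega$. Then
\[
\cL=\{W\subseteq E:c_\Omega(W,W)\le 0\}
\]
is a sublattice of $2^E$ containing $\emptyset$ and $E$. If $\Delta$ is its dominance relation, then there are sets $P\subseteq Q$ in the range of $\Omega$ such that the projection $\Pi$ onto $[P,Q]$ satisfies
\[
\Delta\Pi\Omega=\Delta\Omega\qquad\text{and}\qquad\Omega\Delta\Pi\Omega=\Omega.
\]
\end{pro}

\begin{proof}
Write $c=c_\Omega$. Degrees add under composition, so $\Omega$ has degree zero and $\emptyset,E\in\cL$. By \eqref{eq:minplus}, $c$ satisfies the triangle inequality, whence $c(W,W)\ge0$. Thus $\cL$ is the set of zeros of a nonnegative submodular function, and is a lattice.

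We claim that, for all $U$ and $Y$,
\begin{equation}\label{eq:crit}
c(U,Y)=\min_{W\in\cL}\bigl(c(U,W)+c(W,Y)\bigr).
\end{equation}
Since $\Omega=\Omega^{m+1}$, there are sets $W_1,\dots,W_m$ with
\[
c(U,Y)=c(U,W_1)+c(W_1,W_2)+\dots+c(W_m,Y).
\]
If $m>2^{|E|}$, some set $W$ occurs twice among them, and then
\[
c(U,Y)\ge c(U,W)+c(W,W)+c(W,Y)\ge c(U,Y)+c(W,W).
\]
So $W\in\cL$, and \eqref{eq:crit} follows. Now $c_\Delta(W,W)=0$ for $W\in\cL$, so \eqref{eq:minplus} and \eqref{eq:crit} give $c_{\Omega\Delta\Omega}\le c$. As $\Delta$ contains the identity, we also have $\Omega\subseteq\Omega\Delta\Omega$. The two matroids thus have the same rank function, and
\begin{equation}\label{eq:odo}
\Omega\Delta\Omega=\Omega.
\end{equation}

We now construct $P$ and $Q$. Let $\Omega_0$ consist of the pairs $(A,B)\in\Omega$ with $|A\cap C|=|B\cap C|$ for every block $C$ of $\cL$. These are the bases of $\Omega$ tight on the sets $W+W$, as $W$ runs through a maximal chain of $\cL$. Hence $\Omega_0$ is a face of $\Omega$, and is a direct sum of linkings $\Omega_C$ from $C$ to $C$, each of degree zero. A member of the range of $\Omega_C$ that is not of largest size is a nonmaximal independent subset of the second copy of $C$. A single basis exchange in $\Omega_C$ therefore enlarges it by one element. So the range of $\Omega_C$ contains a chain $P_C\subset\dots\subset Q_C$ having a member of each size that occurs in this range. Let $P=\bigcup P_C$ and $Q=\bigcup Q_C$. Both lie in the range of $\Omega$.

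Fix $A$ in the domain of $\Omega$, and let $X$ be the matroid $\Omega(\{A\})$. Then $\Omega(X)=X$, and $\Omega\Delta(X)=X$ by \eqref{eq:odo}. Let $W\in\cL$. Choose a maximal chain of $\cL$ through $W$, a basis $B_1$ of $X$ tight on this chain, and $A_1\in X$ with $(A_1,B_1)\in\Omega$. For each $V$ in the chain, $c(V,V)=0$ gives
\[
|B_1\cap V|\le|A_1\cap V|\le\rho_X(V)=|B_1\cap V|,
\]
and so $(A_1,B_1)\in\Omega_0$. By the choice of the chains, there is a pair $(A_2,B_2)\in\Omega_0$ with $P\subseteq B_2\subseteq Q$ and $|B_2\cap C|=|B_1\cap C|$ for each block $C$. Then $A_1$ and $A_2$ have equally many elements in each block, so $(A_1,A_2)\in\Delta$. Hence $B_2\in\Omega\Delta(X)=X$. Thus $B_2\in\Pi(X)$, and $|B_2\cap W|=\rho_X(W)$.

We have shown that $\Pi(X)$ is a face of $X$ whose rank function agrees with that of $X$ on $\cL$. By \eqref{eq:dom}, $\Delta\Pi(X)=\Delta(X)$. Since $A$ was arbitrary, $\Delta\Pi\Omega=\Delta\Omega$. The second identity now follows from \eqref{eq:odo}.
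\end{proof}

\section{Unique factorization over a closed class}\label{sec:uft}

We call a class of matroids \emph{closed} if it contains all gammoids and is closed under isomorphism, minors and unions. Every complete class in the sense of Ingleton \cite{in}, other than those with no nonempty member, is closed; see \cite{bsa}. Examples are the gammoids, the strongly base orderable matroids, the base orderable matroids, and the matroids representable over a given infinite field \cite{pw}. We do not require closure under duality.

Fix a closed class $\cG$. The linkings whose matroids lie in $\cG$ include those of Example \ref{exa:link}. They are closed under direct sums, faces and, by Lemma \ref{lem:comp}, nonempty composites. We say that $M$ \emph{induces} $L$ if $L=\Gamma(M)$ for some linking $\Gamma\in\cG$. This relation is transitive.

\begin{dfn}
A matroid $L(E)$ is a \emph{$\cG$-product} of $M_1,\dots,M_k$ if there is a chain $\emptyset=S_0\subset\dots\subset S_k=E$ of distinct sets such that $M_i=L(S_{i-1},S_i)$ for all $i$, and $M_1\oplus\dots\oplus M_k$ induces $L$. A nonempty matroid is \emph{$\cG$-irreducible} if it is not a $\cG$-product of two or more factors.
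\end{dfn}

Substituting a $\cG$-product for one of the factors gives another $\cG$-product. Hence every matroid is a $\cG$-product of $\cG$-irreducibles.

\begin{exa}
Given $M(S)$ and $N(T)$, take any directed graph in which the elements of $S$ are sources and those of $T$ are sinks. Consider the sets $(A\sm X)\cup Y$, where $A\in M\oplus N$ and $X\subseteq A\cap S$ is joined onto $Y\subseteq T\sm A$ by disjoint paths. They form the matroid $\Gamma(M\oplus N)$, where $\Gamma$ is the gammoid linking obtained by adding an arc from each element of $S$ to a new copy of it, and an arc to each element of $T$ from a new copy of it. This matroid is a $\cG$-product of $M$ and $N$, for every closed class $\cG$. With no other vertices we obtain the products of Section \ref{sec:rel}. With one other vertex, through which every element of $S$ is joined to every element of $T$, we obtain the sum of Lemos.
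\end{exa}

The requirement that the factors be minors cannot be omitted. For instance, $U_{3,7}$ is induced, through a dominance relation, both by the Fano matroid and by a direct sum of loops and isthmuses.

We call a matroid \emph{reduced} if it has no loops or isthmuses and is induced by none of its proper faces. A disconnected matroid is a $\cG$-product of its components. So the $\cG$-irreducible matroids with more than one element are exactly the nonempty, connected, reduced matroids. We write $M^\circ$ for $M$ with its loops and isthmuses removed. Each of $M$ and $M^\circ$ induces the other, by means of $\pi$ and $\iota$.

\begin{lem}\label{lem:key}
If $X(E)$ is reduced, and $\Theta\in\cG$ is a linking with $\Theta(X)=X$, then $\Theta$ is nonsingular.
\end{lem}

\begin{proof}
The powers of $\Theta$ are nonempty and form a finite semigroup, so one of them, $\Omega$, is idempotent. Proposition \ref{pro:split} gives $X=\Omega\Delta(\Pi(X))$. Thus the face $\Pi(X)$ induces $X$, and so equals $X$. As $X$ has no loops or isthmuses, $P=\emptyset$ and $Q=E$. These sets lie in the range of $\Theta$, which has degree zero, so $\Theta$ is nonsingular.
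\end{proof}

The next proposition says that one summand of a direct sum cannot help to induce another.

\begin{pro}\label{pro:sum}
If $M_1(E_1)$ and $M_2(E_2)$ are reduced, then so is $D=M_1\oplus M_2$.
\end{pro}

\begin{proof}
Let $F_1\oplus F_2$ be minimal among the faces of $D$ that induce $D$. We must show that $F_i=M_i$. Let $G=F_1^\circ\oplus F_2^\circ$, with ground set $E_0$. By minimality, $G$ is reduced. Write $D=\Gamma(G)$, with $\Gamma\in\cG$.

By Lemma \ref{lem:face}, we have $F_1\oplus F_2=\Gamma'(G')$ for faces $\Gamma'$ of $\Gamma$ and $G'$ of $G$. So $G=\pi\Gamma'(G')$, where $\pi$ removes loops and isthmuses. Hence $G'=G$, and $\pi\Gamma'$ is nonsingular by Lemma \ref{lem:key}. In particular, $\emptyset$ and $E_0$ lie in the domain of $\Gamma$. This means that $E_0$ is independent in $\Gamma$ and that $E_1+E_2$ spans $\Gamma$.

By \eqref{eq:rank}, there are sets $U_1,U_2\subseteq E_0$ with
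\[
\rho(M_i)=\rho_G(U_i)+\rho_\Gamma(U_i+E_i)-|U_i|.
\]
Adding these equations and using the submodularity of $\rho_G$ and $\rho_\Gamma$, we obtain
\[
\rho(D)\ge\rho_G(U_1\cap U_2)-\nu_G(U_1\cup U_2)+\rho(\Gamma).
\]
On the other hand, the formula for the degree of $\Gamma$ gives $\rho(D)=\rho(\Gamma)-\nu(G)$. Since $G$ has no loops or isthmuses, it follows that $U_1\cap U_2=\emptyset$, that $U_1\cup U_2=E_0$, and that both submodular inequalities are equalities. Hence $G=G|U_1\oplus G|U_2$ and $\Gamma=\Gamma_1\oplus\Gamma_2$, where $\Gamma_i$ is a linking from $U_i$ to $E_i$. In particular $M_i=\Gamma_i(G|U_i)$.

By Lemma \ref{lem:face} again, $F_i^\circ=\Theta_i(H_i)$, where $\Theta_i\in\cG$ and $H_i$ is a face of $G|U_i$. Then $G=(\Theta_1\oplus\Theta_2)(H_1\oplus H_2)$. As before, $H_1\oplus H_2=G$ and $\Theta_1\oplus\Theta_2$ is nonsingular. By Proposition \ref{pro:rigid}, a diagonal of this linking is an automorphism of $G$, and it carries $G|U_i$ onto $F_i^\circ$. So $F_i$ induces $G|U_i$, which induces $M_i$. Since $M_i$ is reduced, $F_i=M_i$.
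\end{proof}

We say that two matroids are \emph{$\cG$-equivalent} if each is induced by a face of the other. By Lemma \ref{lem:face}, this is an equivalence relation.

\begin{thm}\label{thm:B}
Let $\cG$ be a closed class. Let $L$ be a $\cG$-product of $M_1,\dots,M_k$, and let $L'$ be a $\cG$-product of $N_1,\dots,N_l$, where all the factors are $\cG$-irreducible.
\begin{enumerate}[\rm(i)]
\item $L$ and $L'$ are $\cG$-equivalent if and only if their factors with more than one element are the same, up to isomorphism and order.
\item If $L\cong L'$, then $k=l$ and there is a permutation $\tau$ with $M_i\cong N_{\tau(i)}$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D$ and $D'$ be the direct sums of the factors with more than one element in the two lists. These factors are the connected components of $D$ and $D'$. Moreover, $L$ is equivalent to $D$, and $L'$ to $D'$. For (i) it is therefore enough to show that if $D$ and $D'$ are equivalent, then they are isomorphic.

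Write $D'=\Phi(F)$ and $D=\Psi(F')$, where $F$ and $F'$ are faces of $D$ and $D'$, and $\Phi,\Psi\in\cG$. Regard $\Phi\oplus\Psi$ as a linking from the ground set of $D\oplus D'$ to itself. It takes $F\oplus F'$ to $D\oplus D'$, which is reduced by Proposition \ref{pro:sum}. Hence $F=D$ and $F'=D'$. By Lemma \ref{lem:key}, $\Phi\oplus\Psi$ is nonsingular, and thus so are $\Phi$ and $\Psi$. Corollary \ref{cor:sb} gives $D\cong D'$.

For (ii), it remains to note that the first list contains $\rho(L)-\rho(D)$ isthmuses and $\nu(L)-\nu(D)$ loops, and similarly for the second.
\end{proof}

We may thus speak of \emph{the} $\cG$-factors of a matroid. Those of a $\cG$-product are obtained by combining those of its factors. This gives a cancellation law in which the two products need not be of the same kind.

\begin{cor}
If a $\cG$-product of $M$ and $N$ is isomorphic to a $\cG$-product of $M$ and $N'$, taken in either order, then $N$ and $N'$ have the same $\cG$-factors. If $N$ is $\cG$-irreducible, then $N\cong N'$.
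\end{cor}

\begin{exa}
A member of $\cG$ is induced by any of its one-basis faces. So a matroid belongs to $\cG$ exactly when all its $\cG$-factors are single elements. More generally, a matroid belongs to a closed class $\cC\supseteq\cG$ exactly when all its $\cG$-factors do. Every excluded minor of such a class is therefore $\cG$-irreducible. For instance, the Fano and non-Fano matroids $F_7$ and $F_7^-$ are irreducible over the gammoids. If copies of them, together with any gammoids, are combined by free products, principal sums and sums of Lemos, then the number of copies of each is determined by the isomorphism class of the result.
\end{exa}

\section{Overlapping factors}\label{sec:over}

We continue to fix a closed class $\cG$. For a set $\cM$ of matroids, let $\gen\cM$ be the class of all matroids $\Gamma(M_1\oplus\dots\oplus M_k)$, where $k\ge0$, $\Gamma\in\cG$, and the $M_i$ are copies of members of $\cM$. We say that these matroids are \emph{assembled} from $\cM$.

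\begin{lem}\label{lem:gen}
The class $\gen\cM$ is the smallest closed class containing $\cG$ and $\cM$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:comp}, it lies in every such class. It contains $\cG$ and $\cM$, and is closed under direct sums and under the application of linkings in $\cG$. So it is closed under minors, and it remains to show that $M(S)\oplus N(T)$ induces $M\vee N$. Let $E=S+T$ and $E'=S\cup T$. Form the direct sum, on $E+E'$, of the circuits consisting of the two or three copies of each $e\in E'$. Let $\Gamma$ be its truncation to rank $\nu(M)+\nu(N)+\rho(M\vee N)$, which is a gammoid. For $A\in M\oplus N$, we have $(A,B)\in\Gamma$ exactly when $|B|=\rho(M\vee N)$ and each element of $B$ has a copy in $A$. Hence $\Gamma(M\oplus N)=M\vee N$.
\end{proof}

\begin{dfn}
A \emph{system} for a matroid $L$ is a set $\cM$ of matroids with $\gen\cM=\gen{\{L\}}$. It is \emph{irreducible} if no $M\in\cM$ can be assembled from the other members of $\cM$ and the proper minors of $M$.
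\end{dfn}

Any set of minors of $L$ from which $L$ can be assembled is a system for $L$. To prove uniqueness, we first show that only boundedly many of the pieces in an assembly matter. The idea resembles the irrelevant-vertex arguments used for cuts in directed graphs \cite{kw}.

\begin{lem}\label{lem:few}
Suppose that $X=\Gamma(N_1\oplus\dots\oplus N_k)$ has $n$ elements. Then all but at most $n2^n$ of the $N_i$ can be replaced, simultaneously, by gammoids $\tilde N_i\supseteq N_i$ without changing $X$.
\end{lem}

\begin{proof}
Let $N=\bigoplus N_i(E_i)$. Fix $(A,B)\in\Gamma$ with $A\in N$, and put $A_i=A\cap E_i$. Define
\[
\tilde N_i=I(A_i)\frp_{R_i}Z(E_i\sm A_i),
\]
where $(x,y)\in R_i$ if $A_i-x+y\in N_i$. This is a gammoid, and it contains $N_i$ by Brualdi's theorem. If $A_i$ is tight on a set $V$ in $N_i$, then no pair of $R_i$ leads from outside $V$ into $V$, so $V$ has the same rank in $\tilde N_i$ as in $N_i$.

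For each subset $Y$ of the ground set of $X$, choose $U_Y$ with $\rho_X(Y)=\rho_N(U_Y)+c_\Gamma(U_Y,Y)$. Since $c_\Gamma(U_Y,Y)\ge|B\cap Y|-|A\cap U_Y|$, we have
\[
\rho_N(U_Y)-|A\cap U_Y|\le\rho_X(Y)-|B\cap Y|\le n.
\]
So there are at most $n$ indices $i$ for which $A_i$ is not tight on $U_Y\cap E_i$. Keep each $N_i$ whose index arises in this way for some $Y$, and replace the others by $\tilde N_i$. The ranks of the sets $U_Y$ do not change, so by \eqref{eq:rank} the rank of no set $Y$ increases. No basis of $X$ is lost, so $X$ is unchanged.
\end{proof}

Call a matroid \emph{simpler} than $X$ if it has fewer elements than $X$, or has the same number of elements and more bases. The next proposition is an analogue of Euclid's lemma.

\begin{pro}\label{pro:euclid}
Let $\cH$ be a closed class, let $X\notin\cH$, and let $\cC$ be the smallest closed class containing $\cH$ and $X$. Suppose that every member of $\cC$ simpler than $X$ belongs to $\cH$. If
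\[
X=\Gamma(M_1\oplus\dots\oplus M_l),
\]
with $\Gamma\in\cH$ and all $M_j\in\cC$, then $X$ is isomorphic to a minor of some $M_j$.
\end{pro}

\begin{proof}
Let $X=X(E)$ and $n=|E|$. All proper minors of $X$ lie in $\cH$, and hence so do all proper faces. As $X\notin\cH$, it follows that $X$ is reduced with respect to $\cH$.

By Lemma \ref{lem:gen}, each $M_j$ equals $\Gamma_j(X\oplus\dots\oplus X)$ for some $\Gamma_j\in\cH$. Let $\Theta$ be the composite of $\Gamma$ with $\Gamma_1\oplus\dots\oplus\Gamma_l$. It takes a direct sum of some number $k$ of copies of $X$ to $X$. Let $\cR=\{Y\in\cC:Y\supseteq X\}$. The \emph{value} of a tuple $(Y_1,\dots,Y_k)\in\cR^k$ is $\Theta(Y_1\oplus\dots\oplus Y_k)$, which again lies in $\cR$. All members of $\cR$ other than $X$ belong to $\cH$, so a tuple with value $X$ has at least one entry equal to $X$.

We claim that some tuple with value $X$ has exactly one such entry. Suppose not. Put $\Theta_1=\Theta$, and let $\Theta_{d+1}$ be the composite of $\Theta$ with the direct sum of $k$ copies of $\Theta_d$. By induction on $d$, a tuple of $k^d$ members of $\cR$ that $\Theta_d$ takes to $X$ has at least $2^d$ entries equal to $X$. But Lemma \ref{lem:few}, applied to the tuple $(X,\dots,X)$, gives such a tuple in which all but at most $n2^n$ entries are gammoids. As $X$ is not a gammoid, this is a contradiction for large $d$.

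After renumbering, we thus have a tuple $(X,Y_2,\dots,Y_k)$ with value $X$, where the $Y_i$ lie in $\cH$ and the first entry is an input of $\Gamma_1$. Writing $1$ for an identity linking and $\circ$ for composition, define
\begin{align*}
\Lambda&=\Theta\circ(1\oplus Y_2\oplus\dots\oplus Y_k),\\
\Psi&=\Gamma_1\circ(1\oplus X\oplus\dots\oplus X),\\
\Phi&=\Gamma\circ(1\oplus M_2\oplus\dots\oplus M_l).
\end{align*}
Then $\Lambda\in\cH$, and
\[
\Lambda(X)=X,\qquad\Psi(X)=M_1,\qquad\Phi(M_1)=X,\qquad\Phi\Psi\subseteq\Lambda.
\]
By Lemma \ref{lem:key}, $\Lambda$ is nonsingular. Let $\sigma$ be a diagonal of $\Lambda$, and choose $m\ge1$ such that $\sigma^m=1$ and both $\Omega=(\Phi\Psi)^m$ and $\Omega'=(\Psi\Phi)^m$ are idempotent.

We show next that $\Omega$ is nonsingular. (Lemma \ref{lem:key} does not apply, since $\Omega$ is not known to lie in $\cH$.) For each cyclic flat $F$ of $X$, Proposition \ref{pro:rigid} and \eqref{eq:minplus} give
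\[
c_\Omega(F,F)\le c_{\Lambda^m}(F,F)\le\sum_{i=0}^{m-1}c_\Lambda(\sigma^iF,\sigma^{i+1}F)=0.
\]
Apply Proposition \ref{pro:split} to $\Omega$. The lattice $\cL$ contains all cyclic flats of $X$, so $\Delta(X)=X$, by \eqref{eq:cyc} and \eqref{eq:dom}. Hence $X=\Delta\Omega(X)=\Delta(\Pi(X))$. Since $\Delta$ is a gammoid and $X$ is reduced, $\Pi(X)=X$. So $\emptyset$ and $E$ lie in the range of $\Omega$, which has degree zero and is therefore nonsingular.

Finally, apply Proposition \ref{pro:split} to $\Omega'$. We obtain $\Omega'=\Omega'\Delta'\iota\pi\Omega'$, where $\iota\pi$ is the projection onto an interval $[P',Q']$. The sets $P'$ and $Q'$ lie in the range of $\Psi$, whose members differ in size by at most $n$. So $J=Q'\sm P'$ has at most $n$ elements. The linkings
\[
\alpha=\pi\,\Omega'\Psi\qquad\text{and}\qquad\beta=(\Phi\Psi)^{m-1}\Phi\,\Omega'\Delta'\iota,
\]
from $E$ to $J$ and from $J$ to $E$, satisfy $\beta\alpha=(\Phi\Psi)^{2m}=\Omega$. The pairs $(\emptyset,\emptyset)$ and $(E,E)$ of $\Omega$ pass through subsets of $J$ whose sizes differ by $n$, and these subsets must be $\emptyset$ and $J$. Hence $\alpha$ and $\beta$ are nonsingular. The matroid $N=\alpha(X)=\pi(M_1)$ is a minor of $M_1$, and $\beta(N)=X$. By Corollary \ref{cor:sb}, $X\cong N$.
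\end{proof}

\begin{thm}\label{thm:C}
Let $\cG$ be a closed class. Every matroid $L$ has exactly one irreducible system $\cX$, up to isomorphism of its members. If $\cM$ is any system for $L$, then each member of $\cX$ is isomorphic to a minor of some member of $\cM$. In particular, the members of $\cX$ may be taken to be minors of $L$.
\end{thm}

\begin{proof}
Let $\cC=\gen{\{L\}}$. List the isomorphism classes of matroids as $X_1,X_2,\dots$, with simpler matroids first. Among the finite systems for $L$ drawn from this list, choose $\cX$ to minimize $\sum_{X_i\in\cX}2^i$.

Let $X\in\cX$. Let $\cH$ be the class assembled from $\cX\sm\{X\}$ and the members of $\cC$ simpler than $X$. Then $X\notin\cH$, since otherwise replacing $X$ by these simpler matroids would give a system with a smaller sum. In particular, $\cX$ is irreducible. Also, $\cC$ is the smallest closed class containing $\cH$ and $X$. If $\cM$ is any system for $L$, then $X$ is assembled from $\cM$, so by Proposition \ref{pro:euclid} it is isomorphic to a minor of a member of $\cM$.

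Now suppose that $\cM$ is irreducible, and that some $M\in\cM$ is isomorphic to no member of $\cX$. Then each member of $\cX$ is isomorphic either to a proper minor of $M$ or to a minor of another member of $\cM$. As $M\in\gen\cX$, this contradicts the irreducibility of $\cM$. So, up to isomorphism, $\cM\subseteq\cX$. No proper subset of $\cX$ is a system for $L$, and therefore $\cM=\cX$.
\end{proof}

\begin{cor}
Suppose that neither $L$ nor $L'$ can be assembled from its proper minors, as is the case if each is an excluded minor of some closed class containing $\cG$. If each can be assembled from copies of the other, then $L\cong L'$.
\end{cor}

\begin{proof}
Both $\{L\}$ and $\{L'\}$ are irreducible systems for $L$.
\end{proof}

\begin{exa}
Let $\cG$ be the class of gammoids, and let $L$ be a $2$-sum of $F_7$ and $F_7^-$. Both are isomorphic to minors of $L$, and $L$ is a contraction of a union of copies of them, so they form a system for $L$. As $L$ has only twelve elements, they cannot both be factors of $L$ in the sense of Section \ref{sec:uft}. The system is irreducible, because $F_7^-$ and the proper minors of $F_7$ are representable over the reals, while $F_7$ and the proper minors of $F_7^-$ are representable over an algebraically closed field of characteristic two. By Theorem \ref{thm:C}, every system for $L$ has a member with an $F_7$ minor and a member with an $F_7^-$ minor.
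\end{exa}

\begin{thebibliography}{99}

\bibitem{abf}
G.~N. Alfarano, E. Byrne, and A. Fulcher, \emph{The free product of $q$-matroids}, arXiv:2412.13025.

\bibitem{bk}
J.~E. Bonin and J.~P.~S. Kung, \emph{Semidirect sums of matroids}, Annals of Combinatorics \textbf{19} (2015), 7--27.

\bibitem{bsa}
J.~E. Bonin and T.~J. Savitsky, \emph{An infinite family of excluded minors for strong base-orderability}, Linear Algebra and its Applications \textbf{488} (2016), 396--429.

\bibitem{bs}
J.~E. Bonin and W.~R. Schmitt, \emph{Splicing matroids}, European Journal of Combinatorics \textbf{32} (2011), 722--744.

\bibitem{br}
R.~A. Brualdi, \emph{Comments on bases in dependence structures}, Bulletin of the Australian Mathematical Society \textbf{1} (1969), 161--167.

\bibitem{fpm}
H. Crapo and W. Schmitt, \emph{The free product of matroids}, European Journal of Combinatorics \textbf{26} (2005), 1060--1065.

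\bibitem{uft}
H. Crapo and W. Schmitt, \emph{A unique factorization theorem for matroids}, Journal of Combinatorial Theory A \textbf{112} (2005), 222--249.

\bibitem{cor}
C. Crowley, C. Ding, H. Hu, A. Kumar, J. Monta\~no, T.~T. Nguyen, A. Shapiro, N. Solomon, B. Wang, and J. Whidden, \emph{Matroid correspondence}, arXiv:2607.13783.

\bibitem{in}
A.~W. Ingleton, \emph{Transversal matroids and related structures}, Higher Combinatorics (M. Aigner, ed.), Reidel, Dordrecht, 1977, pp.~117--131.

\bibitem{kw}
S. Kratsch and M. Wahlstr\"om, \emph{Representative sets and irrelevant vertices: new tools for kernelization}, Journal of the ACM \textbf{67} (2020), Article 16.

\bibitem{ku}
J.~P.~S. Kung, \emph{Bimatroids and invariants}, Advances in Mathematics \textbf{30} (1978), 238--249.

\bibitem{le}
M. Lemos, \emph{On the number of non-isomorphic matroids}, Advances in Applied Mathematics \textbf{33} (2004), 733--746.

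\bibitem{mu}
K. Murota, \emph{Eigensets and power products of a bimatroid}, Advances in Mathematics \textbf{80} (1990), 78--91.

\bibitem{na}
H. Narayanan, \emph{Free products, principal sums, bipartition complete matroids and the linking operation $(\mathcal M_{SP}\vee\mathcal M_{PQ})\times(S\uplus Q)$}, arXiv:2610.14111.

\bibitem{ox}
J. Oxley, \emph{Matroid Theory}, second ed., Oxford University Press, Oxford, 2011.

\bibitem{pw}
M.~J. Piff and D.~J.~A. Welsh, \emph{On the vector representation of matroids}, Journal of the London Mathematical Society (2) \textbf{2} (1970), 284--288.

\bibitem{pu}
K. Purbhoo, \emph{Rigid matroid categories}, arXiv:2403.03365.

\bibitem{sc}
A. Schrijver, \emph{Matroids and linking systems}, Journal of Combinatorial Theory B \textbf{26} (1979), 349--369.

\end{thebibliography}

\end{document}
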